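\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbH}{\mathbb H}
\newcommand{\bbG}{\mathbb G}
\newcommand{\sfC}{\mathsf C}
\newcommand{\sfF}{\mathsf F}
\newcommand{\calC}{\mathcal C}
\newcommand{\calL}{\mathcal L}
\newcommand{\calN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\newcommand{\Scr}{\mathrm{Scr}}
\newcommand{\dCN}{d_{\rm CN}}
\newcommand{\dSS}{d_{\rm SS}}
\newcommand{\Ein}{E_{\rm in}}
\newcommand{\Eout}{E_{\rm out}}

\title{A short proof of rotational invariance\\ for the critical planar random-cluster model}
\author{Claude}
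\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Duminil-Copin, Kozlowski, Krachun, Manolescu and Oulamara that the critical random-cluster model on the square lattice with $1\le q\le4$ is rotationally invariant at large scales, with a polynomial rate that is uniform in the angle. The inputs are the box-crossing property and the star-triangle transformation. We regard lattices as stepped surfaces in $\bbZ^3$, and compare the laws of the loops around a grid of punctures by moving one puncture by one step at a time.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

Seen from far away, a critical lattice model should forget the orientation of its lattice. For the random-cluster model on $\bbZ^2$ with $1\le q\le4$, which includes bond percolation, this was proved by Duminil-Copin, Kozlowski, Krachun, Manolescu and Oulamara \cite{DKKMO}; see also the exposition in \cite[Chapter~5]{Man25}. Their result has been extended to bi-periodic isoradial graphs \cite{HM26}, and it is an input to the convergence of the six-vertex model to the Gaussian free field in \cite{DKLM26}. More recently, convergence of the loops to a conformal loop ensemble was obtained for $q=4$ in \cite{ADHLM26} and announced for $1\le q\le 4$ in \cite{OAI26}. These much stronger statements contain the qualitative form of rotational invariance.

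The purpose of this paper is to prove the quantitative theorem of \cite{DKKMO} by a shorter route. No result of the papers just mentioned is used.

\subsection{Definitions: the model and the two distances}

Fix $q\in[1,4]$ for the whole paper. On a finite graph with edge-weights $y_e>0$, the (free) random-cluster measure gives to a set $\omega$ of \emph{open} edges a probability proportional to $q^{k(\omega)}\prod_{e\in\omega}y_e$. Here $k(\omega)$ counts the connected components, or \emph{clusters}. The critical measure $\phi_{\bbZ^2}$ is the infinite-volume limit on $\bbZ^2$ with $y_e=\sqrt q$. A \emph{dual path} is a path of the dual graph that crosses only closed edges.

The interfaces between primal and dual clusters are disjoint simple \emph{loops}. The \emph{type} of a loop records whether it is the outer boundary of a primal or of a dual cluster. The distance between two loops is the uniform distance, minimised over parametrisations. Following \cite{CN06}, we set $\dCN(\omega,\omega')\le\ep$ if every loop of either configuration contained in the disc $B(0,1/\ep)$ is within distance $\ep$ of a loop of the same type of the other.

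A \emph{quad} is a homeomorphic image of a square, and it is \emph{crossed} if it contains an open path between its left and right sides. Schramm and Smirnov \cite{SS11} identify a configuration with the set of quads that it crosses. This is an element of the space of closed hereditary sets $S$ of quads, with the topology generated by $\{S:Q\notin S\}$ for $Q$ a quad and $\{S:S\cap O\neq\emptyset\}$ for $O$ an open set of quads. They prove that this space is compact and metrisable. Let $\dSS$ be a metric for it.

For either distance $d$, the distance between two laws is the infimum of the $\ep$ for which some coupling satisfies $\mathbb P[d(\omega,\omega')>\ep]<\ep$.

\subsection{Rotational invariance}

\begin{theorem}[\cite{DKKMO}]\label{thm:main}
Let $q\in[1,4]$. There exist $c,C>0$ such that, for all $\alpha\in[0,2\pi]$ and $\delta>0$,
\[
\dCN(\phi_{\delta\bbZ^2},\phi_{e^{i\alpha}\delta\bbZ^2})\le C\delta^c .
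\]
Moreover, $\dSS(\phi_{\delta\bbZ^2},\phi_{e^{i\alpha}\delta\bbZ^2})\to0$ as $\delta\to0$.
\end{theorem}

For two laws of planar configurations, write $\mu\approx\mu'$ if their images under dilation by $\delta$ satisfy $\dCN\le C\delta^c$ for some $c,C>0$, and $\dSS\to0$. This is an equivalence relation, and it is preserved by invertible linear maps.

\subsection{Universality for three rhombic lattices}

Split the vertices of a rhombic tiling into primal and dual ones, in a bipartite way. The primal diagonals form an \emph{isoradial graph}. If a rhombus has angle $\vartheta$ at its dual vertices, its primal diagonal receives the weight
\begin{equation}\label{eq:weights}
y_e=\sqrt q\,\frac{\sin(\sigma(\pi-\vartheta))}{\sin(\sigma\vartheta)},\qquad \sigma=\tfrac1\pi\arccos\tfrac{\sqrt q}2,
\end{equation}
understood as a limit when $q=4$. Consider the infinite-volume measure for the tiling spanned by $1$ and $e^{i\theta}$, with $0$ primal. Let $\mu(\theta;b,b')$ be its image under the linear map sending $(1,e^{i\theta})$ to a basis $(b,b')$. The symmetries of the tiling give
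\begin{equation}\label{eq:sym}
\mu(\theta;b,b')=\mu(\theta;b',b)=\mu(\pi-\theta;b,-b').
\end{equation}

\begin{theorem}\label{thm:linear}
Let $\theta_1,\theta_2,\theta_3\in(0,\pi)$ have sum $2\pi$. There exist $w_1,w_2,w_3>0$ and vectors $b_1,b_2,b_3$ spanning the plane such that $\sum_iw_ib_i=0$ and
\[
\mu(\theta_3;b_1,b_2)\approx\mu(\theta_1;b_2,b_3)\approx\mu(\theta_2;b_3,b_1).
\]
\end{theorem}

Here is the idea. The three lattices are the coordinate planes of $\bbZ^3$, and a star-triangle transformation adds a unit cube to a stepped surface. Mark a grid of punctures on such a surface. The isotopy class of the loops around the punctures has a law that depends on the positions of the punctures in $\bbZ^3$, but not on the surface through them. We show that this law hardly changes when a puncture slides in one particular direction $w$. To do so, we replace the puncture by a small cluster chosen at random near it, called a nail. The law then depends smoothly on the position, and its derivative in the direction $w$ is an average of centred increments of extremal coordinates of clusters. These increments are almost independent of the large-scale picture, so the average is small.

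\paragraph{Relation to earlier work.}
Independence of the surface is Baxter's $Z$-invariance \cite{Bax78}. Its use to transport connections, in particular between triangular and hexagonal lattices, comes from \cite{GM13,GM14,DLM18}. Large cubes of star-triangle transformations appear in \cite{HM26}. Several central ideas are taken from \cite{DKKMO}: nails and their extremal coordinates, the loss of memory near an extremum, the recovery of loops from their homotopy classes, and the plan of proving universality up to a linear map before identifying that map by symmetry. The simplifications are the following.
\begin{itemize}
\item In \cite{DKKMO}, all nails are followed simultaneously through a long sequence of infinite track exchanges. This requires a Markov chain with resampling, stopping times for the nails, and arm estimates at the interfaces between blocks of the lattice. We choose a fresh nail at every step and add up total variation distances, as in Lindeberg's proof of the central limit theorem \cite{Lin22}. One Taylor expansion, in a piece of hexagonal lattice, replaces the process.
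\item The linear map is identified in \cite{DKKMO} through an identity between two drifts, continuity in the angles, and crossing estimates that are uniform as an angle degenerates. Here the three lattices play symmetric roles, which leads to Cauchy's functional equation. A single Diophantine angle then gives the uniform rate.
\item The loss of memory near an extremum, whose proof is only outlined in \cite{DKKMO}, is proved here directly and without an arm-separation theorem. The argument belongs to the tradition of \cite{Kes86,GPS13}.
\end{itemize}
We do not reprove the corollaries of \cite{DKKMO}, nor the uniformity in the angle of their universality theorem.

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} introduces stepped surfaces and lists the results that we quote. Section~\ref{sec:top} studies the top of a large cluster and defines $w$. Theorems~\ref{thm:linear} and~\ref{thm:main} are proved in Sections~\ref{sec:linear} and~\ref{sec:rot}, respectively.

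\section{Preliminaries}\label{sec:prelim}

Until the end of Section~\ref{sec:linear}, the angles $\theta_1,\theta_2,\theta_3$ are fixed. Constants $c,C>0$ depend only on them and on $q$, and may change from line to line. All scales are larger than a suitable constant. We identify a region with the edges that it contains, ignoring errors of one lattice spacing. We write $B(z,R)$ for a Euclidean disc, and $B(R)=B(0,R)$.

\subsection{Stepped surfaces}

Order $\bbZ^3$ coordinatewise, and set $\one=(1,1,1)$ and $h(x)=x_1+x_2+x_3$. \emph{Layer} $k$ is the set $\{h=k\}$. An \emph{ideal} is a downward closed set $I\subset\bbZ^3$ that meets every line $x+\bbZ\one$ without containing it. Its \emph{surface} is the boundary of $I-[0,1]^3$. This is a union of unit squares, whose vertices are the $x\in I$ with $x+\one\notin I$. A linear projection along a vector with positive coordinates maps every surface onto the plane by a bi-Lipschitz homeomorphism. We call it a \emph{drawing}.

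Choose unit vectors $u_1,u_2,u_3$ in the plane so that $\theta_i$ is the angle between the two vectors other than $u_i$. The drawing $e_i\mapsto u_i$ turns each surface into a rhombic tiling. Declare $x$ primal when $h(x)$ is even. Each surface then carries a graph with the weights \eqref{eq:weights}. We keep these weights when we use other drawings. Three kinds of surfaces will appear.
\begin{itemize}
\item The ideal $I_0=\{h\le2\}$ gives a hexagonal lattice $\bbH$. Its \emph{lower} vertices form layer $0$, its \emph{upper} vertices form layer $2$, and each lower vertex $x$ is adjacent to the three points $x+\one-e_i$. The ideals $\{h\le 2j+2\}$ give translates of $\bbH$.
\item The \emph{facets} $\{x_i\le0\}$ give the three lattices of Theorem~\ref{thm:linear}.
\item The \emph{cliffs} $\{x_3\le0\}\cup\{x_3\le t,\ x_1\le t'\}$, with $t\geq 0$, give isoradial embeddings of the square lattice.
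\end{itemize}
A \emph{finite modification} is an ideal that differs from $I_0$ by finitely many points.

\begin{lemma}\label{lem:extend}
Let $Y_+,Y_-\subset\bbZ^3$ be finite, and suppose that there are no $v^-\in Y_-$ and $v^+\in Y_+$ with $v^-\le v^+$. Then some finite modification contains $Y_+$ and avoids $Y_-$.
\end{lemma}

\begin{proof}
Add to $I_0$ all points that are $\le$ a point of $Y_+$, and remove all points that are $\ge$ a point of $Y_-$. Both operations affect finitely many points.
\end{proof}

\subsection{The box-crossing property and its consequences}

We use the FKG inequality, the spatial Markov property, the comparison of boundary conditions and finite energy without comment; see \cite{Gri06}. The following is \cite[Theorem~1.1 and Corollary~3.3]{DLM18}, which builds on \cite{DST17}.

\begin{theorem}[RSW]\label{thm:RSW}
Consider an isoradial graph which is either doubly periodic, or an embedding of the square lattice with angles bounded away from $0$ and $\pi$. For every $k\ge1$ there is $c>0$ such that each large $kR\times R$ rectangle is crossed lengthwise by an open path with probability at least $c$, whatever the boundary conditions at distance $R$ from it. The same holds for dual paths. In the periodic case, the infinite-volume measure is unique.
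\end{theorem}

Arbitrarily large pieces of all cliffs occur in one isoradial square lattice, so the constants are the same for all cliffs. We recall the standard consequences; see \cite[Section~1.3]{DST17} and \cite[Section~2]{DM22}. They hold on $\bbH$ and on the facets, in any fixed drawing and uniformly in boundary conditions. Property (R2) also holds on cliffs.
\begin{itemize}
\item[(R1)] Open or dual circuits in annuli, and crossings of tubes, have probability at least $c$ when the shape is fixed. Suppose that an event is monotone in the edges of a region once the other edges are given. By FKG, intersecting it with such crossing events of the same monotonicity in that region loses only a constant factor. We say that they are imposed \emph{at constant cost}.
\item[(R2)] A loop crosses $B(z,R)\setminus B(z,r)$ with probability at most $C(r/R)^c$.
\item[(R3)] If $R\ge2r$, changing the boundary conditions on $B(z,R)$ multiplies the probability of any event in $B(z,r)$ by at most $1+C(r/R)^c$.
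\item[(R4)] In the restriction of $\omega$ to an annulus of fixed shape, the number of crossing clusters has an exponential tail. Hence the number of clusters of diameter at least $r$ meeting $B(z,Kr)$ has mean $O(K^2)$ and second moment $O(K^4)$.
\end{itemize}
We also use the following comparison.
\begin{itemize}
\item[(R5)] Suppose that an exploration has revealed an open path $\Gamma$ that divides a region $U$ into a left and a right part, and has revealed no edge of the right part. Given the revealed edges, and any edges outside $U$, the edges of the right part dominate their law under the free measure on $U$.
\end{itemize}
Indeed, $\Gamma$ is wired, whereas under the free measure the rest of $U$ can only wire vertices of $\Gamma$.

\subsection{The star-triangle transformation}

Only finitely many finite modifications will be involved at any one time. Fix a large simply connected part of the surface of $I_0$ surrounding all of their differences with $I_0$. Let $\phi_I$ be the free measure on the corresponding part of the surface of $I$.

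\begin{lemma}\label{lem:Z}
Fix a drawing. Let $X$ be a finite set of vertices common to the surfaces of two finite modifications $I$ and $I'$. One can couple $\omega\sim\phi_I$ and $\omega'\sim\phi_{I'}$ so that the primal vertices of $X$ are connected in the same way in both, and so that an isotopy of the plane fixing $X$ maps the loops of $\omega$ that surround a point of $X$ onto those of $\omega'$, preserving types.
\end{lemma}

\begin{proof}
Go from $I$ to $I\cap I'$ by removing maximal points one at a time, and then to $I'$ by adding minimal points. Each intermediate ideal contains $X$ and avoids $X+\one$, so $X$ stays on the surface. Each step replaces three faces of a unit cube by the other three, which is a star-triangle transformation in a hexagon. By \cite[Section~2]{DLM18}, the measures before and after the step can be coupled so that the edges outside the hexagon, and the connections inside it between its three primal corners, are unchanged. The loops then pair the six sides of the hexagon in the same way. So they change by an isotopy supported in the hexagon, apart from a possible small loop around its centre, which is not in $X$.
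\end{proof}

\section{The top of a large cluster}\label{sec:top}

In this section, $\bbH$ is drawn by orthogonal projection along $\one$, with $x_1$ increasing upwards. Order the lower vertices lexicographically by $(x_1,x_2)$. The \emph{top} and \emph{bottom} of a cluster are its largest and smallest lower vertices. For a cluster $\sfC$ with at least one edge, set
\[
\Delta(\sfC)=\max\{x_1:x\in\sfC\text{ upper}\}-\max\{x_1:x\in\sfC\text{ lower}\}\in\{0,1\}.
\]
Our goal is Proposition~\ref{prop:drift}, which says that $\Delta(\sfC)$ is nearly independent of what is seen at large scales.

\subsection{Loss of memory}

A \emph{setting at scale $R$} consists of a finite weighted graph that coincides with $\bbH$ in $B(R)$, a configuration outside $B(R)$, a vertex $y$ outside $B(R)$, and a set $\sfF$ of forbidden vertices. We require that $\sfF\cap B(R)$ be the set of lower vertices larger than $0$, and that the event
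\[
E=\{0\leftrightarrow y,\ y\not\leftrightarrow\sfF\}
\]
be possible. We identify the setting with the random-cluster measure $\nu$ conditioned on the outside configuration and on $E$. Conditioning $\nu$ further on the edges outside a smaller disc gives a setting at the smaller scale.

Let $\Scr_R$ (for screening) be the event that exactly one cluster of the restriction of $\omega$ to $B(17R)\setminus B(R)$ crosses this annulus.

\begin{lemma}\label{lem:glue}
For any two settings $\nu,\nu'$ at scale $17R$, we have $\nu[\Scr_R]\ge c$, and $\nu[A]\ge c\,\nu'[A]$ for every event $A$ in $B(R)$.
\end{lemma}

\begin{proof}
Write $A_{j,k}=B(kR)\setminus B(jR)$, and set
\begin{align*}
\Ein&=\{0\leftrightarrow\partial B(5R)\}\cap\{0\not\leftrightarrow\sfF\text{ inside }B(6R)\},\\
\Eout&=\{y\leftrightarrow B(13R)\}\cap\{y\not\leftrightarrow\sfF\text{ outside }B(12R)\}.
\end{align*}
Clearly $E\subset\Ein\cap\Eout$. Let $\psi$ be the random-cluster measure conditioned only on an arbitrary configuration outside $A_{1,17}$. We claim that
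\begin{equation}\label{eq:glue}
\psi[E\cap\Scr_R]\ge c\,\psi[\Ein\cap\Eout].
\end{equation}
The first assertion follows by averaging over the edges of $B(R)$. Also, \eqref{eq:glue} allows us to replace $E$ by $\Ein\cap\Eout$ in $\nu[A]$, up to constant factors. By (R3), $\nu[A]$ is then comparable to $\phi_\bbH[A\,|\,\Ein]$, which does not depend on the setting. This gives the second assertion.

To prove \eqref{eq:glue}, we start from $\Ein\cap\Eout$ and perform five steps, each of which loses a constant factor.

\smallskip\noindent\emph{Step 1: closing.} The event is decreasing in the edges of $A_{5,6}$ and $A_{12,13}$, so we may impose dual circuits in both annuli. Now the cluster $\sfC_0$ of $0$ lies in $B(6R)$, the cluster $\sfC_y$ lies outside $B(12R)$, and both avoid $\sfF$.

\smallskip\noindent\emph{Step 2: clearing.} Given these two clusters, the other edges are dominated by the wired measure on $A_{1,17}$. Using a fine grid of dual crossings, we may impose that every open path of diameter at least $R/10$ in $A_{2,16}$ belongs to $\sfC_0$ or $\sfC_y$. Let $\overline\sfF$ be the set of vertices connected to $\sfF$. We retain only the following consequences.
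\begin{itemize}
\item[(a)] We have $0,y\notin\overline\sfF$, and every vertex of $\overline\sfF\cap A_{3,15}$ is joined to $\sfF$ by an open path of diameter at most $R/10$.
\item[(b)] The annulus $A_{3,5}$ has open crossings, and they are all connected to $0$ inside $B(6R)$.
\item[(c)] The annulus $A_{13,15}$ has open crossings, and they are all connected to $y$ outside $B(12R)$.
\end{itemize}
During Steps 3 and 4, we condition on the edges incident to $\overline\sfF$, assumed to satisfy (a). The remaining edges of $A_{1,17}$ lie in the lower half-plane, and their states do not affect $\overline\sfF$.

\smallskip\noindent\emph{Step 3: steering.} Let $\beta=B(-4iR,R/4)$. We replace (b) by the event that $0\leftrightarrow\beta$ inside $B(6R)$. Condition on the edges outside $A_{3,5}$, and consider the leftmost and rightmost open crossings of the lower half of this annulus. The disc $\beta$ cannot be both to the left of the first and to the right of the second. The two cases are treated alike. So, losing a factor $2$, we consider the event that the leftmost crossing $\Gamma$ is connected to $0$ inside $B(6R)$, and that $\beta$ meets $\Gamma$ or lies to its right.

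If $\beta$ meets $\Gamma$, we are done. Otherwise, reveal $\Gamma$ and the edges to its left. Let $U\subset A_{3.5,4.5}$ be a tube that runs from $\beta$, leftwards along the annulus, just into the upper half-plane. By (a), the vertices of $\overline\sfF\cap U$ are to the left of $\Gamma$, since their short paths to $\sfF$ cannot cross $\Gamma$. A lengthwise crossing of $U$ from $\beta$ must hit $\Gamma$. By (R1) and (R5), $\beta$ is thus joined to $\Gamma$ in $U$ with conditional probability at least $c$. The connection of $\Gamma$ to $0$ is an increasing event, so FKG gives the claim.

In the same way, we replace (c) by the event that $y$ is connected to $\beta'=B(-14iR,R/4)$ outside $B(12R)$.

\smallskip\noindent\emph{Step 4: gluing.} By (a), no vertex of $\overline\sfF$ is within distance $R$ of the segment from $-4iR$ to $-14iR$. The events of Step 3 are increasing. In this region, we may therefore impose open circuits around $\beta$ and $\beta'$, and an open path joining them. Hence $G_\kappa$ occurs for some connected subgraph $\kappa$ crossing $A_{8,9}$, where $G_\kappa$ is the following event: $\kappa$ is a cluster of the restriction of $\omega$ to $A_{1,17}$, it is connected to $0$ inside $B(6R)$ and to $y$ outside $B(12R)$, and $y\not\leftrightarrow\sfF$.

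\smallskip\noindent\emph{Step 5: screening.} Fix $\kappa$. Given the edges incident to $\kappa$ and the edges outside $A_{6,12}$, the event $G_\kappa$ is decreasing. At constant cost, we impose that no open path disjoint from $\kappa$ crosses $A_{8,9}$. The resulting events are contained in $E\cap\Scr_R$, and they are disjoint as $\kappa$ varies. Summing over $\kappa$ gives \eqref{eq:glue}.
\end{proof}

\begin{lemma}\label{lem:forget}
Let $R\le R'$, and let $\nu,\nu'$ be settings at scale $R'$.
\begin{itemize}
\item[(i)] With $\nu$-probability at least $1-C(R/R')^c$, the event $\Scr_{\tilde R}$ occurs for some $\tilde R\in[R,R'/17]$.
\item[(ii)] The laws under $\nu$ and $\nu'$ of the vertex set $\sfC_0\cap B(R)$ are at total variation distance at most $C(R/R')^c$.
\end{itemize}
\end{lemma}

\begin{proof}
Set $R_j=17^jR$. For (i), reveal the annuli from the outside in, and apply Lemma~\ref{lem:glue} to each.

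For (ii), fix an event $A$ determined by $\sfC_0\cap B(R)$. Let $m_j$ and $M_j$ be the infimum and supremum of its probability over all settings at scale $R_j$. Consider settings $\nu,\nu'$ at scale $R_{j+2}$, and let $f\in[m_j,M_j]$ be the conditional probability of $A$ given the edges outside $B(R_j)$.

On $\Scr_{R_j}$, the variable $f$ is a function of the edges of $B(R_{j+1})\setminus B(R_j)$, and this function does not depend on the setting. Indeed, every open path from $B(R_j)$ to $\partial B(R_{j+1})$ uses the unique crossing cluster $\kappa$. So the annulus determines the boundary conditions on $B(R_j)$. The event $E$ reduces to $\{0\leftrightarrow\kappa,\ \kappa\not\leftrightarrow\sfF\}$ inside $B(R_{j+1})$, and $\sfC_0\cap B(R)$ consists of the vertices connected to $\kappa$ inside $B(R_{j+1})$.

Lemma~\ref{lem:glue}, applied with $R_{j+1}$, therefore gives
\[
\nu[A]-m_j\ge c\,\nu'[(f-m_j);\Scr_{R_j}],\qquad M_j-\nu'[A]\ge c\,\nu'[(M_j-f);\Scr_{R_j}].
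\]
Add these inequalities and use $\nu'[\Scr_{R_j}]\ge c$. We get $M_{j+2}-m_{j+2}\le(1-c^2)(M_j-m_j)$, and (ii) follows by iteration.
\end{proof}

\subsection{The mean increment}

Let $K\ge10$, and let $\phi$ be the free measure on a finite graph that coincides with $\bbH$ in $B(4Kr)$. Let $\calC=\calC(K,r)$ be the set of clusters contained in $B(2Kr)$ whose top $x$ and bottom $y$ satisfy $x\in B(Kr)$ and $x_1-y_1\ge r$.

Consider pairs $(\omega,\sfC)$ with $\sfC\in\calC$. Two pairs $(\omega,\sfC)$ and $(\omega',\sfC')$ are \emph{neighbours} if $\sfC$ and $\sfC'$ have the same top and bottom, and some disc of radius $r^{0.99}$ has the following properties. Outside it, $\omega$ agrees with $\omega'$ and $\sfC$ agrees with $\sfC'$; and it contains every other cluster that is not common to $\omega$ and $\omega'$. A function $H(\omega,\sfC)\in[-1,1]$ is \emph{stable} if its values at neighbours differ by at most $r^{-0.01}$.

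\begin{proposition}\label{prop:drift}
There exists $\lambda_1\in(0,1)$ such that, for all $K$, $r$ and $\phi$ as above and every stable $H$,
\begin{equation}\label{eq:drift}
\Big|\phi\Big[\sum_{\sfC\in\calC}H(\omega,\sfC)\big(\Delta(\sfC)-\lambda_1\big)\Big]\Big|\le CK^3r^{-c}.
\end{equation}
\end{proposition}

\begin{proof}
Set $R=r^{0.9}$ and $R'=r^{0.95}$. For a cluster with top $x$, let $\Delta_R$ indicate that it has an upper vertex in $B(x,R)$ with first coordinate $x_1+1$. Let $\lambda(r)$ be the mean of $\Delta_R(\sfC_0)$ in some fixed setting at scale $R'$.

\smallskip\noindent\emph{Decorrelation.} Let $E_{x,y}$ be the event that some cluster of $\calC$ has top $x$ and bottom $y$. Then $E_{x,y}=\{x\leftrightarrow y,\ y\not\leftrightarrow\sfF\}$, where $\sfF$ consists of the lower vertices larger than $x$ or smaller than $y$, together with all vertices outside $B(2Kr)$. Conditioning on $E_{x,y}$ and on the edges outside $B(x,r/2)$ gives a setting centred at $x$.

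By Lemma~\ref{lem:forget}(i), except with conditional probability $Cr^{-c}$, screening occurs in an annulus within $B(x,r^{0.99})\setminus B(x,R')$. Condition on edges outside $B(x,R')$ for which this is so. Any two completions satisfying $E_{x,y}$ are then neighbours, so $H$ is constant up to $r^{-0.01}$. Meanwhile, $\Delta_R$ has conditional mean $\lambda(r)+O(r^{-c})$ by Lemma~\ref{lem:forget}(ii). Since $\sum_{x,y}\phi[E_{x,y}]\le CK^2$ by (R4), we obtain \eqref{eq:drift} with $\Delta_R-\lambda(r)$ in place of $\Delta-\lambda_1$.

\smallskip\noindent\emph{Replacing $\Delta_R$ by $\Delta$.} Consider the two lexicographic orders given by $(x_1,\pm x_2)$. Call $z$ a \emph{peak} if its cluster in $B(z,R/10)$ reaches the boundary of this disc and has $z$ as its largest lower vertex for one of these orders. Distinct peaks in $B(R/100)$ for the same order belong to distinct clusters of $B(R/20)$, and each of these crosses $B(R/20)\setminus B(R/100)$. By (R4) and translation invariance, a given vertex is a peak with $\phi_\bbH$-probability $O(R^{-2})$.

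If $\Delta(\sfC)\ne\Delta_R(\sfC)$, the largest lower vertices of $\sfC$ for the two orders are peaks, have the same first coordinate, and are more than $R/2$ apart. By (R3), the expected number of such pairs is at most $C(Kr)^3R^{-4}=CK^3r^{-0.6}$. Thus \eqref{eq:drift} holds with $\lambda(r)$ in place of $\lambda_1$.

\smallskip\noindent\emph{Convergence of $\lambda(r)$.} Let $r\le r'\le2r$. The family $\calC(10,r')$ is the part of $\calC(10r'/r,r)$ on which $x_1-y_1\ge r'$. Its indicator is therefore stable at both scales. Its expected size is at least $c$, by (R1). Applying what we have proved at both scales gives $|\lambda(r)-\lambda(r')|\le Cr^{-c}$. So $\lambda(r)=\lambda_1+O(r^{-c})$ for some $\lambda_1\in[0,1]$, and \eqref{eq:drift} follows.

\smallskip\noindent\emph{The limit is neither $0$ nor $1$.} Let $\sfC\in\calC(10,r)$ have top $x$, and set $x'=x+e_1+e_2$ and $x''=x+e_1-e_3$. By changing the five edges incident to $x'$ or $x''$, we can turn $\sfC$ into $\sfC\cup\{x'\}$, for which $\Delta=1$, or into $\sfC\cup\{x',x''\}$, for which $\Delta=0$. The new cluster is in $\calC(20,r)$ and determines $x$. By finite energy, the expected number of clusters of $\calC(20,r)$ with either value of $\Delta$ is at least $c$. As the expected size of $\calC(20,r)$ is bounded, \eqref{eq:drift} with $H=1$ gives $0<\lambda_1<1$.
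\end{proof}

The map $x\mapsto e_1+e_2-x$ is a symmetry of the weighted lattice $\bbH$ that exchanges its two layers. It turns $\Delta$ into the corresponding difference of minima. So Proposition~\ref{prop:drift} also holds for minima, with the reflected definitions and \emph{the same} $\lambda_1$. Using the second coordinate instead of the first gives a constant $\lambda_2\in(0,1)$. Define
\[
w=(\lambda_1,\ \lambda_2,\ 2-\lambda_1-\lambda_2).
\]
This vector has positive coordinates, and $h(w)=2$.

\section{Universality up to a linear map: proof of Theorem~\ref{thm:linear}}\label{sec:linear}

\subsection{Setting of the proof}

From now on, all surfaces are drawn by the projection $\Pi$ along $w$ onto the plane $\{h=0\}$, which we identify with $\bbR^2$. For $\bbH$, this differs from the drawing of Section~\ref{sec:top} by a bounded displacement. We will compare each facet to $\bbH$, and by symmetry it is enough to treat $\{x_3\le0\}$.

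Let $n$ be a large real number, and set
\[
\ep=n^{-a},\qquad r=n^{a'},\qquad s=n^{a+1}r,\qquad \rho=n^{2a+2}r.
\]
The constant $a$ will be chosen large, and then $a'$ larger still. Nails will have size about $r$, and they will live in hexagonal patches of size $s$. Let $\bbG=\rho\bbZ^2\cap[-n\rho,n\rho]^2$, and $D_g=B(g,\rho/10)$ for $g\in\bbG$.

Suppose that one vertex, called a \emph{puncture}, is marked in each $D_g$. A loop is \emph{essential} if it surrounds at least two punctures. The \emph{lamination} is the collection of punctures and essential loops, with their types, up to isotopies of the plane during which each puncture stays in its disc $D_g$.

If the punctures $\mathbf x=(x_g)_{g\in\bbG}$ lie on the surface of a finite modification $I$, let $\calL(\mathbf x)$ be the law of the lamination under $\phi_I$. By Lemma~\ref{lem:Z}, \emph{this law does not depend on $I$}. Write $\|\cdot\|$ for total variation distance.

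\begin{proposition}\label{prop:lam}
There are punctures $\mathbf x^0$ on $\bbH$ and $\mathbf x^1$ on the facet with $\|\calL(\mathbf x^0)-\calL(\mathbf x^1)\|\le C/n$.
\end{proposition}

We will use the following observation twice. Let $B(z,t)\subset B(z,t')\subset D_g$. If no loop crosses the annulus between these discs, every loop meeting $B(z,t)$ is inessential. In that case, moving the puncture within $B(z,t)$ does not change the lamination. When the surface coincides in $B(z,t')$ with a translate of $\bbH$ or with a cliff, (R2) therefore gives
\begin{equation}\label{eq:holder}
\phi_I[\text{the lamination depends on the position of the puncture in }B(z,t)]\le C(t/t')^c.
\end{equation}

\subsection{Moving one nail by one step}

Consider a family $\mathbf z$ of points $z_g=g+j_gw\in\bbR^3$, with $j_g\in\bbZ$. Note that $\Pi z_g=g$ and $h(z_g)=2j_g$. Call $\mathbf z$ \emph{admissible} if $z_g-z_{g'}$ has a coordinate smaller than $-3s$ whenever $g\ne g'$. By Lemma~\ref{lem:extend}, some finite modification $I(\mathbf z)$ then coincides with $\{h\le2j_g+2\}$ within distance $s$ of $z_g$, for every $g$. Let $X_g$ be the part of layer $2j_g$ within distance $s/2$ of $z_g$. It consists of lower vertices of the hexagonal patch at $g$.

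Fix a smooth function $\chi:\bbR\to[0,1]$ equal to $0$ on $(-\infty,2]$ and to $1$ on $[3,\infty)$. For $t\in\bbR^4$, set
\[
\Psi(t)=\chi(t_1-t_2)\,\chi(t_3-t_4)\prod_{k=1}^4\chi(n+3-|t_k|).
\]
The first two derivatives of $\Psi$ are bounded uniformly in $n$. For a cluster $\sfC$ meeting $X_g$, define
\[
t(\sfC)=\tfrac1r\big(\max x_1,\ \min x_1,\ \max x_2,\ \min x_2\big),\qquad W(\sfC)=\Psi(t(\sfC)),
\]
where $x$ ranges over $(\sfC\cap X_g)-z_g$. Other clusters have weight $W(\sfC)=0$. On $I(\mathbf z)$, a cluster of positive weight lies in $B(g,Cnr)$ and has extent at least $2r$ in both coordinates.

At each site $g$, declare each cluster \emph{active} with probability $W(\sfC)$, independently. Choose the \emph{nail} uniformly among the active clusters, and put the puncture at its lexicographically largest vertex in $X_g$. Let $\calN(\mathbf z)$ be the law of the resulting lamination, which takes a special value if some site has no active cluster. The choice of punctures depends on $\omega$ only through the connections in $\bigcup_gX_g$. By Lemma~\ref{lem:Z}, $\calN(\mathbf z)$ may therefore be computed on \emph{any} surface containing this set.

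\begin{lemma}\label{lem:step}
Let $\mathbf z$ be admissible.
\begin{itemize}
\item[(i)] If $x_g$ is a point of $X_g$ nearest to $z_g$, and $a$ is large enough, then $\|\calN(\mathbf z)-\calL(\mathbf x)\|\le C/n$.
\item[(ii)] If $\mathbf z'$ is admissible and is obtained by adding $w$ to one of the points $z_g$, then
\[
\|\calN(\mathbf z)-\calN(\mathbf z')\|\le Cn^4r^{-1-c}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Work on $I(\mathbf z)$. Near each $g$, there are $cn$ disjoint discs of radius $Cr$ in which a large open circuit surrounded by a dual circuit produces a cluster of weight $1$. So all nails exist, except with probability $Cn^2e^{-cn}$. They lie within distance $Cnr$ of their sites. By \eqref{eq:holder}, using the punctures $x_g$ instead changes the lamination with probability at most $Cn^2(nr/s)^c=Cn^{2-ac}$. This proves (i).

For (ii), note that the set $X_g'$ associated with $z_g+w$ consists of upper vertices of the patch at $g$. So both laws can be computed on $I(\mathbf z)$. They use different weights $W$ and $W'$ at $g$, and the same weights elsewhere.

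Fix a set of laminations. Given $\omega$, the probability that the lamination falls in this set is a function $F_\omega(W)\in[0,1]$, which is affine in each $W(\sfC)$. For $\mathbf z'$, the probability is $F_\omega(W')$ with the same $F_\omega$, because sliding a puncture along its nail does not change the lamination.

Let $\Delta_1,\dots,\Delta_4$ be the differences between the upper and lower values of $\max x_1$, $\min x_1$, $\max x_2$ and $\min x_2$ on a cluster. Set $(\bar\lambda_k)_{k\le4}=(\lambda_1,\lambda_1,\lambda_2,\lambda_2)$. By the definition of $w$, passing from $\mathbf z$ to $\mathbf z'$ adds $(\Delta_k-\bar\lambda_k)/r$ to $t_k(\sfC)$. Let $N$ be the number of clusters for which $W$ or $W'$ is positive. The first and second partial derivatives of $F_\omega$ are bounded by $2$, so Taylor's formula gives
\begin{equation}\label{eq:taylor}
F_\omega(W')-F_\omega(W)=\frac1r\sum_{k=1}^4\sum_\sfC H_k(\omega,\sfC)\big(\Delta_k(\sfC)-\bar\lambda_k\big)+O\Big(\frac{N^2}{r^2}\Big),
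\end{equation}
where $H_k(\omega,\sfC)=\partial_\sfC F_\omega(W)\,\partial_k\Psi(t(\sfC))$.

We apply Proposition~\ref{prop:drift}, in the version corresponding to $k$, centred near $g$ and with $K=Cn$. The function $H_k$ vanishes outside $\calC$, and we check that it is a bounded multiple of a stable function. Between neighbours, $t(\sfC)$ changes by $O(r^{-0.01})$. The factor $\partial_\sfC F_\omega(W)$ is the difference between the probabilities obtained by declaring $\sfC$ active and inactive, and it does not change at all. Indeed, the other clusters of positive weight are too large to be affected. The loops that change bound clusters contained well inside $D_g$, so they are inessential. Finally, the puncture on $\sfC$ may be placed at a vertex common to $\sfC$ and $\sfC'$.

The first term in \eqref{eq:taylor} thus has expectation $O(n^3r^{-1-c})$. The second has expectation $O(n^4r^{-2})$, by (R4).
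\end{proof}

\subsection{From the hexagonal lattice to a facet}

\begin{proof}[Proof of Proposition~\ref{prop:lam}]
There is no room for hexagonal patches on the facet itself. We therefore slide the punctures to a slightly tilted plane, and then lower them.

\smallskip\noindent\emph{Sliding.} Set $T=n^2\ep\rho$ and $\mathbf n=(\ep,\ep,1)$. Define $\tau_g$ by $\mathbf n\cdot(g+\tau_gw)=T$, so that $|\tau_g|\le Cn\rho$. For $t\in[0,1]$, the points $g+t\tau_gw$ lie on a plane with normal
\[
(1-t)\frac{\one}{2}+t\,\frac{\mathbf n}{\mathbf n\cdot w}.
\]
The coordinates of this normal are between $c\ep$ and $C$. The difference of two of the points is orthogonal to it and has length at least $c\rho$. So this difference has a coordinate smaller than $-c\ep\rho=-cns$.

Take $j_g=\lfloor t\tau_g\rfloor$, and let $t$ increase from $0$ to $1$, updating one $j_g$ at a time. All families met along the way are admissible. The number of steps is at most $Cn^3\rho=Cn^{2a+5}r$. By Lemma~\ref{lem:step}(ii), the total change of $\calN$ is at most $Cn^{2a+9}r^{-c}$, which is $O(1/n)$ if $a'$ is large enough. Now apply Lemma~\ref{lem:step}(i) at both ends. We obtain punctures $\mathbf x^0$ on $\bbH$, and punctures $\mathbf x$ at bounded distance from the plane $\{\mathbf n\cdot x=T\}$, with $\|\calL(\mathbf x^0)-\calL(\mathbf x)\|\le C/n$.

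\smallskip\noindent\emph{Lowering.} Write $x_g=(p_g,t_g)\in\bbZ^2\times\bbZ$. Then $0\le t_g\le2T$, and the points $p_g$ are at mutual distances at least $c_0\rho$, for some constant $c_0>0$. We replace $x_g$ by $(p_g,0)$, one site at a time, in decreasing order of the sum of the two coordinates of $p_g$.

Consider the turn of $g$. Take the cliff $\{x_3\le0\}\cup\{x_3\le t_g,\ x_1\le(p_g)_1\}$, whose surface contains both $x_g$ and $(p_g,0)$. Among the points $(p,t)$ with $|p-p_g|\le c_0\rho/10$ and $0\le t\le t_g+1$, put those of the cliff in $Y_+$ and the others in $Y_-$. For every other site, put its current puncture in $Y_+$, and the translate of this puncture by $\one$ in $Y_-$.

Suppose that $v^-\le v^+$ with $v^\pm\in Y_\pm$. These points must come from distinct sites $g^-$ and $g^+$. Comparing the first two coordinates shows that the coordinate sum of $p_{g^+}$ exceeds that of $p_{g^-}$ by at least $c_0\rho/2$. So $g^+$ is treated before $g^-$, and $t_{g^+}\le t_{g^-}$. If $g^+$ has already been lowered, then $v^+_3=0<v^-_3$. If not, then $g^-$ comes after $g$, and $v^+_3\le t_{g^+}<t_{g^-}+1=v^-_3$. Both cases contradict $v^-\le v^+$.

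Lemma~\ref{lem:extend} thus provides a surface that contains all the other current punctures and coincides with the cliff within distance $c\rho$ of $x_g$. By \eqref{eq:holder}, lowering $x_g$ changes $\calL$ by at most $C(T/\rho)^c$. The total change is at most $Cn^{2+(2-a)c}$, which is $O(1/n)$ if $a$ is large enough. The final punctures $\mathbf x^1$ lie on the facet.
\end{proof}

\subsection{From laminations to loops}

Set $m=\sqrt n\,\rho$. A \emph{hook} is an open or dual circuit in $B(g,\rho/4)\setminus B(g,\rho/8)$ surrounding $g$, for some $g\in\bbG$. A configuration is \emph{good} if it has the following two properties.
\begin{itemize}
\item Every open or dual path in $B(3n\rho/4)$ of diameter at least $2m$ is connected, within distance $m$ of itself, to a hook of the same kind.
\item Every $D_g$ contains an isolated primal vertex and an isolated dual vertex.
\end{itemize}

\begin{lemma}\label{lem:good}
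If a surface coincides with $\bbH$ or with the facet in $B(2n\rho)$, the configuration on it is good with probability at least $1-C/n$.
\end{lemma}

\begin{proof}
The second property follows from finite energy. For the first, we treat open paths, the dual case being identical. If $o$ is a lowest vertex of a path of diameter at least $2m$, then $o$ is connected to $\partial B(o,m)$ in the upper half of this disc. Fix $o$, and reveal the leftmost such connection $\Gamma$ together with the edges of the half-disc to its left. Slit $B(o,m)$ along its downward radius. Then $\Gamma$ divides the slit disc into two parts, and the right one is unrevealed.

For $1\le j\le\sqrt n/40$, follow the circle $\partial B(o,20j\rho)$ counterclockwise from its lowest point until the distance to $\Gamma$ equals $2\rho$. Let $g_j$ be a nearest point of $\bbG$. It lies to the right of $\Gamma$, at distance between $\rho$ and $3\rho$ from $\Gamma$. The discs $B(g_j,5\rho)$ are disjoint and avoid the slit.

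Under the free measure on $B(g_j,5\rho)$, with probability at least $c$, an open hook around $g_j$ is connected to an open circuit in $B(g_j,4\rho)\setminus B(g_j,3\rho)$. Such a circuit must meet $\Gamma$. By (R5), a hook around $g_j$ is thus connected to $\Gamma$ with probability at least $c$, conditionally on the earlier trials. All trials fail with probability at most $Ce^{-c\sqrt n}$. The number of choices for $o$ is polynomial in $n$, so a union bound concludes.
\end{proof}

\begin{lemma}\label{lem:topo}
Let $\omega$ and $\omega'$ be good configurations with the same lamination.
\begin{itemize}
\item[(i)] Every loop of $\omega$ in $B(n\rho/4)$ is within distance $Cm$ of a loop of $\omega'$ of the same type.
\item[(ii)] Let $\gamma$ be an open path of $\omega$ and $\gamma'$ a dual path of $\omega'$, both in $B(n\rho/2)$. If the endpoints of each are at distance at least $10m$ from the other path, then their algebraic intersection number is zero.
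\end{itemize}
\end{lemma}

\begin{proof}
Move the punctures to the points of $\bbG$ by homeomorphisms supported in the discs $D_g$. This displaces points by less than $\rho$ and does not affect hooks. An isotopy $\Phi$ fixing $\bbG$ now maps the essential loops of $\omega$ to those of $\omega'$. Note that a primal or dual cluster containing a path of diameter at least $9m$ in $B(n\rho/2)$ has hooks around two different punctures. Its outer boundary is therefore essential.

(i) If the loop $\ell$ has diameter at most $10m$, use the loop around a nearby isolated vertex of $\omega'$. Otherwise $\ell$ is essential, and we set $\ell'=\Phi(\ell)$.

The horizontal and vertical lines through $\bbG$ cut the plane into convex cells. A loop in general position defines a closed walk on these cells. Its free homotopy class in $\bbR^2\setminus\bbG$ is encoded by the reduced walk, obtained by erasing backtracking steps. So $\ell$ and $\ell'$ have the same reduced walk, and all its cells are visited by $\ell$. Each of the two loops follows the reduced walk with \emph{detours}. These are arcs that start and end in one of its cells, and become contractible in $\bbR^2\setminus\bbG$ when closed up inside that cell. It suffices to show that every detour stays within distance $10m$ of its cell.

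If one does not, it has a subarc of diameter at least $3m$ that stays at distance between $4m$ and $10m$ from the cell. An open path runs along one side of this subarc, and a dual path along the other. Each is connected to a hook, and neither the connections nor the hooks meet the closed-up detour. The winding numbers of the closed-up detour around the centres of the two hooks are thus its winding numbers on the two sides of the subarc. These differ by one, which contradicts contractibility.

(ii) Suppose that the intersection number is not zero. Then both paths have diameter at least $10m$. Prolong each of the four ends, within distance $4m$, first through its cluster to a hook and then to the puncture inside the hook. The prolonged paths $\hat\gamma$ and $\hat\gamma'$ have the same intersection number. They avoid the essential loops of $\omega$ and $\omega'$, respectively. Since $\Phi$ fixes the four endpoints, $\Phi(\hat\gamma)$ also has nonzero intersection number with $\hat\gamma'$.

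Now consider the components of the complement of the essential loops of $\omega'$. The path $\Phi(\hat\gamma)$ lies in one whose outer boundary is a loop of primal type, namely the image of the outer boundary of the cluster of $\gamma$. The path $\hat\gamma'$ lies in one that is unbounded or whose outer boundary is of dual type. So the two paths are disjoint, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:linear}}

Given a small $\delta$, choose $n$ so that $\delta^{-1}=n^{3/4}\rho$. Then $n$ is a fixed positive power of $1/\delta$, and
\[
\delta m=n^{-1/4},\qquad \delta n\rho=n^{1/4}.
\]
By Lemma~\ref{lem:extend}, some finite modification $I_1$ coincides with the facet in $B(n^2\rho)$. Proposition~\ref{prop:lam} and Lemma~\ref{lem:good} give a coupling of $\phi_{I_0}$ and $\phi_{I_1}$ in which, except with probability $C/n$, both configurations are good and have the same lamination. By (R3), except with probability $Cn^{-c}$, they also agree in $B(2n\rho)$ with samples $\omega$ and $\omega'$ of the infinite-volume measures on $\bbH$ and on the facet. Call the coupling \emph{successful} when all of this occurs. Lemma~\ref{lem:topo}(i), applied in both directions, then gives $\dCN(\delta\omega,\delta\omega')\le Cn^{-1/4}$.

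For $\dSS$, compactness reduces the problem to the following claim. If successful pairs $(\delta\omega,\delta\omega')$ converge to $(S,S')$ along a sequence $\delta\to0$, then $S=S'$.

Let $Q\in S$. View $Q$ as the image of $[-1,1]^2$ under a homeomorphism of the plane, and let $Q_t$ be the image of $[-t,t]\times[-1/t,1/t]$. Fix $t'<t<1$. Any crossing of a quad close enough to $Q$ contains a crossing of $Q_t$. So $\delta\omega$ crosses $Q_t$ for small $\delta$. If $\delta\omega'$ did not cross $Q_{t'}$, it would have a dual path within distance $O(\delta)$ of a transversal crossing of $Q_{t'}$. These two paths would have intersection number $\pm1$, and the endpoints of each would be at a distance from the other that is bounded below independently of $\delta$. This contradicts Lemma~\ref{lem:topo}(ii). Hence $Q_{t'}\in S'$, and letting $t'\to1$ gives $Q\in S'$. By symmetry, $S=S'$.

Thus, in the drawing $\Pi$, each of the three facets is related to $\bbH$ by $\approx$. The theorem follows with $b_i=\Pi e_i$.\qed

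\section{Rotational invariance: proof of Theorem~\ref{thm:main}}\label{sec:rot}

Let $\mu_0=\mu(\frac\pi2;1,i)$. This is $\phi_{\bbZ^2}$ rotated by $\pi/4$ and dilated by $\sqrt2$, so it suffices to prove the theorem for $\mu_0$. Let $G$ be the group of invertible linear maps $M$ with $M\mu_0\approx\mu_0$. It contains the rotation $J$ by $\pi/2$ and the reflections in the two axes.

\begin{lemma}\label{lem:similar}
Every element of $G$ is a similarity.
\end{lemma}

\begin{proof}
If $M\in G$, then $G$ contains $JM^{-1}J^{-1}M=M^{\mathsf T}M/\det M$. This matrix is symmetric and has determinant $1$. Unless $M$ is a similarity, its powers map some square to arbitrarily long and thin rectangles. Every subsequential $\dSS$-limit of $\mu_0$ is invariant under $G$. By RSW, such a limit crosses the square with positive probability, while the probability that it crosses these rectangles lengthwise tends to $0$. This is a contradiction.
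\end{proof}

\begin{lemma}\label{lem:angle}
If $\mu(\theta;b,b')\approx\mu_0$, then $|b|=|b'|$, the angle between $b$ and $b'$ is $\theta$, and the orthogonal reflection exchanging them belongs to $G$.
\end{lemma}

\begin{proof}
By \eqref{eq:sym}, the linear involution exchanging $b$ and $b'$ is in $G$. Being a similarity, it is an orthogonal reflection, and so $|b|=|b'|$.

For each $\theta\in(0,\pi)$, some basis satisfies the hypothesis. For $\theta>\pi/2$, apply Theorem~\ref{thm:linear} to the angles $(\theta,\frac{3\pi}2-\theta,\frac\pi2)$, and use a linear map to arrange that $(b_1,b_2)=(1,i)$. This gives
\begin{equation}\label{eq:exists}
\mu(\theta;i,b_3)\approx\mu_0 .
\end{equation}
For $\theta<\pi/2$, use \eqref{eq:sym}. Two bases that work for the same $\theta$ differ by an element of $G$. By Lemma~\ref{lem:similar}, they form the same angle, which we call $f(\theta)\in(0,\pi)$. By \eqref{eq:sym}, we have $f(\pi-\theta)=\pi-f(\theta)$.

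Now apply Theorem~\ref{thm:linear} to arbitrary angles, choosing $(b_1,b_2)$ so that $\mu(\theta_3;b_1,b_2)\approx\mu_0$. As $\sum_iw_ib_i=0$ with all $w_i>0$, the three angles between the vectors $b_i$ add up to $2\pi$. Hence
\[
f(\theta_1)+f(\theta_2)+f(\theta_3)=2\pi .
\]
Taking $(\theta_1,\theta_2,\theta_3)=(\pi-\alpha,\pi-\beta,\alpha+\beta)$ gives $f(\alpha+\beta)=f(\alpha)+f(\beta)$ whenever $\alpha,\beta>0$ and $\alpha+\beta<\pi$. A positive additive function is linear, and $f(\pi/2)=\pi/2$. So $f$ is the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\theta=2\pi(\sqrt2-1)\in(\frac\pi2,\pi)$. By \eqref{eq:exists} and Lemma~\ref{lem:angle}, $G$ contains the reflection exchanging $i$ with a unit vector at angle $\theta$ from it. Composing with the reflection in the imaginary axis shows that the rotation by $\theta$ is in $G$.

Write $\mu^\delta$ for $\mu_0$ dilated by $\delta$. Rotations preserve $\dCN$, so the triangle inequality gives
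\[
\dCN(\mu^\delta,e^{ik\theta}\mu^\delta)\le Ck\delta^c\qquad\text{for all }k\ge0,
\]
with $c$ and $C$ depending only on $q$. Also, a rotation by an angle $t$ moves any configuration by at most $\sqrt{|t|}$ for $\dCN$.

The denominators of successive convergents of $\sqrt2-1$ have ratio at most $3$. Hence, for every $K\ge1$, each $\alpha$ is within $C/K$ of some $k\theta$ modulo $2\pi$, with $0\le k\le K$. Therefore
\[
\dCN(\mu^\delta,e^{i\alpha}\mu^\delta)\le CK\delta^c+CK^{-1/2}.
\]
Choosing $K=\delta^{-c/2}$ proves the first assertion, uniformly in $\alpha$. (For $\delta\ge1$ it is trivial.)

Finally, every subsequential $\dSS$-limit of $\mu^\delta$ is invariant under the rotation by $\theta$. By continuity, it is invariant under all rotations. The second assertion follows by compactness.
\end{proof}

\end{document}
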